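\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tm}{\theta_\text{m}}
\newcommand{\pj}{\varphi_\text{j}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Err}{\mathcal{E}}

\begin{document}

\title{``Paris car parking problem'' for sticks and long discorectangles: exact asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Random sequential adsorption of elongated particles with centers on a line is treated analytically, with the exact excluded volume interaction and with isotropic or partially ordered orientations. For discorectangles of aspect ratio $\varepsilon\to\infty$, we prove that the jamming density is asymptotic to a constant times $\varepsilon^{2\sqrt2-3}/\sqrt{\ln\varepsilon}$. For widthless sticks, we prove that the number density is asymptotic to $At^{\sqrt2-1}$, so the exponent $2/5$ found in simulations is not the limiting one, and that the angular distribution converges. The constant in the jamming law is expressed through $A$, this distribution, and an explicit analog of R\'enyi's integral. We also obtain the scaling function of the kinetics, whose time scale is $\varepsilon^2$. The limits of long time and large aspect ratio do not commute: the order parameter of jammed long discorectangles tends to a value strictly below that of sticks.
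\end{abstract}

\maketitle

\section{Introduction\label{sec:intro}}

In random sequential adsorption (RSA), particles arrive one at a time and stay forever if they overlap no earlier particle~\cite{Evans,Talbot}. Exact results are mostly confined to a line. For equal segments, R\'enyi~\cite{Renyi} found the jamming density $C_\text{R}=R(2)=0.7476\dots$, where
\begin{equation}\label{eq:R}
R(z)=\int_0^\infty p^{z-2}\exp\left[-z\int_0^p\frac{1-\ee^{-y}}{y}\,\dd y\right]\dd p .
\end{equation}
A similar formula has recently been obtained for trapeziums with two orientations in a strip~\cite{KBS}.

In the ``Paris car parking problem''~\cite{Chaikin}, the centers lie on a line and the orientations vary continuously. Simulations show that the jamming density $\pj$ has a maximum near the aspect ratio $\varepsilon\approx1.5$~\cite{Chaikin,Ciesla}. Baule~\cite{Baule} used a master equation for the gaps to find the exponent of the final approach to jamming at moderate $\varepsilon$. That analysis does not give $\pj$ itself.

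Lebovka \emph{et al.}~\cite{Lebovka} simulated partially ordered discorectangles with $\varepsilon\leqslant100$, and also widthless sticks. The particles formed dense stacks. The number density of sticks was fitted by $t^\alpha$ with $\alpha\approx2/5$, and their order parameter approached a limit. For long discorectangles, $\pj$ decreased with $\varepsilon$ and a second, slow stage of deposition appeared. Relaxation of these packings was simulated later~\cite{Relax}.

The closest theoretical work is that of Tarjus and Viot~\cite{TV}. They replaced a stack by an approximate one-dimensional model of nearly parallel particles and predicted the law $t^{\sqrt2-1}$ for needles. This model is a fragmentation of rectangles, whose moments were also studied by Krapivsky and Ben-Naim~\cite{KBN}. Both the idealized model and the exponent $\sqrt2-1$ used below come from these papers. For adsorption on a plane, a scaling argument led to the proposal $\pj\propto\varepsilon^{-1/(1+2\sqrt2)}$~\cite{VTRT}. A correction by the square root of a logarithm is known in another problem, the fragmentation of lattice rectangles into strips~\cite{BNK}.

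To our knowledge, however, the asymptotic jamming density of the Paris problem has not been determined, and no growth law has been proved for actual sticks. The idealized model does not settle these questions, because it fails in three kinds of gaps that occur at all times. These are thin wedges, gaps next to almost horizontal particles, and gaps at the edge of the allowed range of angles.

This paper controls all three and proves that
\begin{equation}\label{eq:main}
\pj(\varepsilon)\sim \text{const}\times\frac{\varepsilon^{2\sqrt2-3}}{\sqrt{\ln\varepsilon}},\qquad\varepsilon\to\infty,
\end{equation}
for every degree of partial ordering. Throughout, $\sim$ means that the ratio tends to one. Section~\ref{sec:methods} defines the model and establishes the necessary estimates. Section~\ref{sec:results} contains the theorems on sticks and on discorectangles, including the constant in Eq.~\eqref{eq:main}, the kinetics, and the order parameter. Section~\ref{sec:conclusion} concludes.

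\section{Model and method\label{sec:methods}}

\subsection{Definitions}

A discorectangle of length $l$ and width $d$ is the set of points within distance $d/2$ of a segment of length $l-d$. Its aspect ratio is $\varepsilon=l/d$, and a stick has $d=0$. Deposition attempts form a Poisson process with unit rate per unit length of an infinite line. Up to any finite time, stretches longer than $l$ with no attempts cut the line into finite noninteracting groups, so the process is well defined.

Let $\theta\in(-\pi/2,\pi/2]$ be the angle between a particle and the line, and fix $0<\tm\leqslant\pi/2$. For \emph{horizontal ordering}, which includes the isotropic case $\tm=\pi/2$, the attempts are uniform on $|\theta|\leqslant\tm$. For \emph{vertical ordering}, $\tm<\pi/2$ and they are uniform on $|\theta|\geqslant\pi/2-\tm$. This covers all preassigned order parameters $S_0=\pm\sin(2\tm)/(2\tm)\in(-1,1)$ of Ref.~\cite{Lebovka}.

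Let $\rho[f]$ be the mean sum of $f(\theta)$ over the particles deposited by time $t$, per unit length. The number density is $\rho_0=\rho[1]$ and the order parameter is $S=\rho[\cos2\theta]/\rho_0$. If a particle covers a length $d\,\chi(\theta)$ of the line, the packing density is $\varphi=d\,\rho[\chi]$. The limits of $\varphi$ and $S$ as $t\to\infty$ are $\pj$ and $S_\text{f}$. We put
\[
\alpha=\sqrt2-1,
\]
and $h$ always denotes a continuous, nonnegative, $\pi$-periodic function of $\theta$.

The theorems are stated in units with $l=1$. All proofs use \emph{working units}, in which $l-d=2$ and $0\leqslant d\leqslant1/2$. To return to $l=1$, one multiplies times and number densities by $2+d$. Constants $C$ and those in $O(\cdot)$ may depend on the ordering and on $h$, but not on $d$, $t$, or the gap considered.

Orientations are conveniently labeled by $w\in\mathbb R$, where
\[
\sinh w=\cot\theta,\qquad\cosh w=1/|\sin\theta| .
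\]
The attempts have density $\lambda(w)=1/(2\tm\cosh w)$ on an allowed set $J$. This set is $\mathbb R$, a symmetric interval, or the complement of one. Its boundary points are called \emph{edges}. We write $\delta(w)=d\cosh w$. Note that $1\leqslant\chi\leqslant\cosh w$, with $\chi=\cosh w$ when $d|\sinh w|\leqslant2$.

\subsection{Contact distance}

Two particles at distance $x$ intersect if and only if $(x,0)$ lies in the Minkowski sum of their two centered segments and a disk of radius $d$. The segments have endpoints $\pm(\tanh w_i,1/\cosh w_i)$. Evaluating the support function of the sum in the directions $(1,-y)$ shows that the condition is $x\leqslant\sigma(w_1,w_2)$, where
\begin{equation}\label{eq:sigma}
\sigma(w_1,w_2)=\min_y\left\{\frac{|y-\sinh w_1|}{\cosh w_1}+\frac{|y-\sinh w_2|}{\cosh w_2}+d\sqrt{1+y^2}\right\}.
\end{equation}
The minimum is attained at some $|y|\leqslant\min_i|\sinh w_i|$, since the expression does not decrease as $y$ moves away from this interval.

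\begin{lemma}\label{lem:sigma}
(a) $\sigma(w_1,w)+\sigma(w,w_2)\geqslant\sigma(w_1,w_2)+d$.

(b) Always $\sigma=\sigma(w_1,w_2)\leqslant\ee^{|w_1-w_2|}-1+\delta(w_1)$. If $\sigma\leqslant1/2$, then $|w_1-w_2|\leqslant2\sigma$, $\delta(w_1)\leqslant2\sigma$, and
\[
\sigma=|w_1-w_2|+\delta(w_1)+O(\sigma^2).
\]

(c) For a fixed angle $\theta_1$, $\sigma$ is a concave function of $\theta_2$ on $|\theta_2|\leqslant|\theta_1|$.
\end{lemma}

\begin{proof}
(a) Assume $|w_1|\leqslant|w_2|$. Let $y_i$ be a minimizer for $\sigma(w_i,w)$ with $|y_i|\leqslant|\sinh w_i|$. We claim that
\begin{equation}\label{eq:corner}
\frac{|y_1-y_2|}{\cosh w_2}\leqslant\frac{|y_1-\sinh w|+|y_2-\sinh w|}{\cosh w}.
\end{equation}
This is clear if $|w|\leqslant|w_2|$. Otherwise, on the square $|y_1|,|y_2|\leqslant|\sinh w_2|$ the right side is affine and the left side is convex, so it suffices to check the corners. There the left side vanishes or the inequality reads $2|\tanh w_2|\leqslant2|\tanh w|$. Now take $y=y_1$ in Eq.~\eqref{eq:sigma} and use $|y_1-\sinh w_2|\leqslant|y_1-y_2|+|y_2-\sinh w_2|$. By Eq.~\eqref{eq:corner},
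\[
\sigma(w_1,w_2)\leqslant\sigma(w_1,w)+\sigma(w,w_2)-d\sqrt{1+y_2^2}.
\]

(b) Put $y=\sinh\omega$ and $r_i=|\omega-w_i|$. Since $\ln\cosh$ is 1-Lipschitz, the $i$th term in Eq.~\eqref{eq:sigma} lies between $1-\ee^{-r_i}$ and $\ee^{r_i}-1$. The choice $\omega=w_1$ gives the upper bound. If $\sigma\leqslant1/2$, the minimizer has $r_1+r_2\leqslant2\sigma$, $\ee^{r_1}\leqslant2$, and $\delta(\omega)\leqslant\sigma$. This gives the two stated inequalities and $\sigma\geqslant r_1+r_2+\delta(w_1)-O(\sigma^2)$. Together with the upper bound, this proves the expansion.

(c) Restrict the minimum to $|y|\leqslant|\cot\theta_1|$. The second term then equals $\cos\theta_2-y\sin\theta_2$, which is nonnegative and hence concave in $\theta_2$. A minimum of concave functions is concave.
\end{proof}

\subsection{Branching of gaps}

By Lemma~\ref{lem:sigma}(a), a particle that avoids its two nearest neighbors avoids all others. The gaps between consecutive centers therefore evolve independently, as in the master equation of Ref.~\cite{Baule}. A gap $g=(x,w_1,w_2)$ is described by its length and by the orientations at its left and right ends. Its \emph{clearance} is $s=x-\sigma(w_1,w_2)>0$. The length available to a particle of orientation $w$ is
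\begin{equation}\label{eq:ell}
\ell(w)=[x-\sigma(w_1,w)-\sigma(w,w_2)]_+\leqslant(s-d)_+ .
\end{equation}
The gap is split at the rate $\Lambda=\int_J\ell\lambda\,\dd w$, and the new orientation has density $\ell\lambda/\Lambda$ on $J$. The daughter gaps $g_1,g_2$ have $x_1+x_2=x$. Given $w$, each of their clearances $s_1,s_2$ is uniform on $(0,\ell(w))$.

Put $I(g)=[w_1-2x,w_1+2x]$. For $x\leqslant1/2$, Lemma~\ref{lem:sigma}(b) shows that $w,w_2\in I(g)$ and $I(g_i)\subset I(g)$. It follows that $\Lambda\leqslant Cxs$. This bound also holds for $x>1/2$, because $\Lambda\leqslant s$.

The gaps present at time $10$ are called \emph{roots} and form generation $0$. Their daughters form generation $1$, and so on. Let $\E_nF$ be the mean sum of $F(g)$ over the gaps of generation $n$ whose root has its left end in $[0,1)$. By translation invariance, this is the mean sum per unit length. Define
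\[
PF(g)=\E[F(g_1)+F(g_2)],
\]
with $PF=0$ if $\Lambda=0$. Then $\E_{n+1}F=\E_nPF$.

To follow almost horizontal particles, put $m(g)=1/\min(|\theta_1|,|\theta_2|)$ for horizontal ordering and $m=1$ for vertical ordering. In both cases $\cosh w_i\leqslant Cm$. We use three more functions of a gap:
\begin{equation}\label{eq:weights}
W=(xs)^{2/5}m^{3/5},\qquad
\zeta=\min\left\{1,\frac{x^2}{s}+\frac{x^2}{|s-\delta(w_1)|}\right\},\qquad
V=x^{9/10}s^{3/20}m^{3/5}\ee^{9x}.
\end{equation}
The weight $W$ will bound the idealized contribution of a gap to the density, and $\zeta$ will bound the relative error of the small-angle approximation. The power $2/5$ is just a convenient number slightly below $\alpha$. Note that $\zeta\geqslant\min(1,x)$.

\begin{lemma}\label{lem:V}
There is $\varrho\in(4/5,1)$ such that $PV\leqslant\varrho V$. Moreover, $PW\leqslant CW$ and
\[
\E_nV\leqslant C\varrho^n,\qquad\E_n(\zeta W)\leqslant C\varrho^n,\qquad\E_nm^{2/3}\leqslant C6^n .
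\]
If $x\leqslant1/2$, then $W(g_i)\leqslant CW(g)$ for every splitting.
\end{lemma}

\begin{proof}
Let $\theta$ be the new angle. Put $Y=\max\{1,1/(m|\theta|)\}$ for horizontal ordering and $Y=1$ otherwise. Then $m(g_i)\leqslant mY$ and $\cosh w\leqslant CmY$. For horizontal ordering, $\ell$ is convex in $\theta$ on $|\theta|\leqslant1/m$ by Lemma~\ref{lem:sigma}(c). The density of $|\theta|$ is proportional to the even part of $\ell$, so it is nondecreasing on $[0,1/m]$. Hence, for either ordering,
\begin{equation}\label{eq:Y}
\Pr(Y>y)\leqslant1/y,\qquad\E Y^{2/3}\leqslant3 .
\end{equation}
This gives $PW\leqslant CW$ and $Pm^{2/3}\leqslant6m^{2/3}$.

Let $\underline x=\min(x_1,x_2)$. The function $\ln|\theta|$ is 1-Lipschitz in $w$, so Lemma~\ref{lem:sigma}(b) gives $Y\leqslant\ee^{2\underline x}$ when $\underline x\leqslant1/2$. This proves the last assertion. Since $x_i\leqslant x-\underline x$, it also gives
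\[
P(xm^{2/3}\ee^{10x})\leqslant xm^{2/3}\ee^{10x}\,\E\bigl[Y^{2/3}\ee^{-10\underline x}\bigr]\leqslant(1+3\ee^{-5})\,xm^{2/3}\ee^{10x}.
\]
The uniform splitting of the clearance gives $Ps^{3/2}\leqslant\frac45s^{3/2}$. By H\"older's inequality, $PV\leqslant\varrho V$ with $\varrho^{10}=\frac45(1+3\ee^{-5})^9<0.96$.

A root contains no attempt made before time $10$ at a distance greater than $3$ from both ends. The density of roots is thus at most $100\,\ee^{-10(x-6)_+}\lambda(w_1)\lambda(w_2)$. So $\E_0V$, $\E_0W$, and $\E_0m^{2/3}$ are bounded uniformly in $d$.

Finally, $\zeta\leqslant\zeta^{1/4}$ gives
\begin{equation}\label{eq:zetaW}
\zeta W\leqslant x^{9/10}s^{2/5}m^{3/5}\left(s^{-1/4}+|s-\delta(w_1)|^{-1/4}\right).
\end{equation}
If $s_i$ is uniform on $(0,\ell)$, then $\E|s_i-c|^{-1/4}\leqslant C\ell^{-1/4}$ for every $c$. Apply Eq.~\eqref{eq:zetaW} to the daughters, condition on $w$, and use $\ell\leqslant s$ and Eq.~\eqref{eq:Y}. The result is $P(\zeta W)\leqslant CV$. The three bounds follow by iteration.
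\end{proof}

\subsection{Narrow gaps}

Fix $x_0\in(0,1/2]$ so small that $I(g)$ contains at most one edge when $x\leqslant x_0$. Call a gap \emph{regular} if $x\leqslant x_0$ and $s\geqslant x^2$. For such a gap choose any reference orientation $w'\in I(g)$, and put $\delta'=\delta(w')$ and $\lambda'=\lambda(w')$. For a new particle at distance $\xi$ from the left end, define
\begin{equation}\label{eq:ab}
\begin{aligned}
a&=x-2\delta'+(w_2-w_1),\qquad& u&=\xi-\delta'+(w-w_1),\\
b&=x-2\delta'-(w_2-w_1),& v&=\xi-\delta'-(w-w_1).
\end{aligned}
\end{equation}
On $I(g)$ we have $\delta(w)=\delta'+O(x^2)$ and $\lambda(w)=\lambda'[1+O(x)]$. Lemma~\ref{lem:sigma}(b) gives
\begin{equation}\label{eq:minab}
\min(a,b)+\delta'=s+O(x^2),\qquad\max(a,b)+\delta'\leqslant3x .
\end{equation}

If $a,b>0$, the \emph{ideal splitting} of $g$ occurs at the rate $\lambda'ab/2$, with $(u,v)$ uniform in the rectangle $\mathcal R=(0,a)\times(0,b)$. With the same $w'$, the daughters have sides $(u-\delta',v-\delta')$ and $(a-u-\delta',b-v-\delta')$.

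An edge causes an additional error. If $g$ is regular and $I(g)$ contains an edge $w_*$, put
\[
k=x-2\delta(w_*)-|w_1-w_*|-|w_2-w_*| .
\]
If also $k>0$, let $Z(g)=[k+\delta(w_*)]^{4/5}$. In all other cases let $Z(g)=0$. Equation~\eqref{eq:minab} with $w'=w_*$ gives $Z\leqslant Cs^{4/5}\leqslant CW$. The total error weight is
\[
\Err=\zeta W+Z .
\]

\begin{lemma}\label{lem:couple}
There is $\zeta_0>0$ such that every gap with $\zeta\leqslant\zeta_0$ is regular and has the following properties for every $w'\in I(g)$. If $\min(a,b)\leqslant0$, it is never split. Otherwise its true and ideal splittings, with waiting times $\tau$ and $\tau'$, can be coupled so that outside an event $\mathcal B$ they coincide and both daughters are regular. Here
\begin{equation}\label{eq:bad}
W\Pr(\mathcal B)\leqslant C\Err,\qquad
\Pr\{\mathcal B,\ \min(\tau,\tau')\leqslant t\}\leqslant2\Pr(\mathcal B)\Pr(\tau'\leqslant t).
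\end{equation}
In addition, $\E_n\Err\leqslant C\varrho^n$ for all $n$.
\end{lemma}

\begin{proof}
\emph{Geometry.} Taking $\zeta_0\leqslant x_0$ ensures regularity. For small $\zeta_0$, $0<\xi<x$, and $w\in I(g)$, Lemma~\ref{lem:sigma}(b) gives
\[
\xi-\sigma(w_1,w)=\min(u,v)+O(x^2),\qquad
x-\xi-\sigma(w,w_2)=\min(a-u,b-v)+O(x^2).
\]
The left sides are the clearances of the daughters, and their sum is at most $\min(a,b)+O(x^2)$. By Eqs.~\eqref{eq:weights} and~\eqref{eq:minab}, $|\min(a,b)|\geqslant x^2/(2\zeta)$. So no particle fits if $\min(a,b)\leqslant0$.

Otherwise, consider the set where both clearances are positive and the set where both exceed $x^2$. Each differs from $\mathcal R$ only within $O(x^2)$ of its boundary. The area of the difference is $O(\zeta ab)$.

If $I(g)$ contains an edge, we may assume by reflection that the allowed side is $w\leqslant w_*$. The forbidden part of $\mathcal R$ is the corner
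\[
(a-u)+v<k',\qquad k'=k+2\delta(w_*)-2\delta'=k+O(x^2),
\]
and $k'\leqslant\min(a,b)$. Its relative area is $q=(k'_+)^2/(2ab)\leqslant1/2$. If there is no edge, put $q=0$.

\emph{Coupling.} Generate both splittings by thinning one Poisson process, whose intensity is the larger of the two intensities at each $(\xi,w)$. Let $\mathcal B$ be the event that its first point is not common to both or gives a clearance below $x^2$. Then $\Pr(\mathcal B)\leqslant q+C\zeta$. The time of the first point is independent of $\mathcal B$, and its rate is at most twice the ideal rate. This proves the second bound in Eq.~\eqref{eq:bad}.

For the first bound, note that $q=O(\zeta)$ unless $k,k'>0$. In that case Eq.~\eqref{eq:minab} and $\delta'<x/2$ give $(a+\delta')(b+\delta')\geqslant xs/4$, so
\[
q\leqslant\frac{(k'+\delta')^2}{(a+\delta')(b+\delta')}\leqslant C\frac{[k+\delta(w_*)]^2}{xs}+C\zeta .
\]
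The last fraction is bounded, so it is at most a constant times its power $2/5$. Since $m$ is bounded near an edge, $qW\leqslant C\Err$.

\emph{Decay of the edge term.} By Lemma~\ref{lem:V}, it remains to prove
\begin{equation}\label{eq:PZ}
PZ\leqslant\tfrac45Z+C\zeta W .
\end{equation}
If $\zeta>\zeta_0$, this follows from $PZ\leqslant CPW\leqslant CW$. If $\zeta\leqslant\zeta_0$, we may assume that $g$ can be split and that $I(g)$ contains an edge, since otherwise $PZ=0$. Take $w'=w_*$. Substitution in Eq.~\eqref{eq:ab} gives
\[
Z(g_1)+Z(g_2)\leqslant[k-(a-u)]_+^{4/5}+(k-v)_+^{4/5}.
\]
The right side is $O(W)$. The law of $(u,v)$ is within $O(\zeta)$, in total variation, of the uniform law on $\mathcal R$ with the corner removed.

Under that uniform law the right side vanishes if $k\leqslant0$. If $k>0$, its mean on the remaining half of the square $a-u<k$, $v<k$ is $4k^{4/5}\int_0^1y^{4/5}(1-y)\,\dd y=\frac{50}{63}k^{4/5}$. On each strip where just one of these two inequalities holds, the mean is $\frac59k^{4/5}$. Elsewhere it is zero. Both fractions are below $4/5$, which proves Eq.~\eqref{eq:PZ}.
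\end{proof}

\subsection{Fragmentation of rectangles}

Repeating the ideal splitting with a constant $\delta$ gives the following process. A rectangle with sides $a,b>0$ is split at the rate $ab$ at a uniform point $(u,v)$. It is replaced by rectangles with sides $(u-\delta,v-\delta)$ and $(a-u-\delta,b-v-\delta)$, and those with a nonpositive side are discarded.

Let $\Phi_\delta(a,b,t)$ be the mean number of splittings up to time $t$. It is zero if $t<0$ or $\min(a,b)\leqslant0$. Following a random line of descent gives
\begin{equation}\label{eq:Phi}
\Phi_\delta(a,b,t)=\sum_{n\geqslant0}2^n\Pr\left\{a_n>0,\ b_n>0,\ \sum_{j=0}^n\frac{E_j}{a_jb_j}\leqslant t\right\}.
\end{equation}
Here $a_0=a$ and $a_{j+1}=U_ja_j-\delta$, with independent $U_j$ uniform on $(0,1)$. The sequence $b_j$ is defined likewise and independently, and the $E_j$ are independent unit exponentials. Thus $\Phi_\delta$ is nondecreasing in $a,b,t$ and nonincreasing in $\delta$. Also $\Phi_\delta(a,b,t)=\Phi_1(a/\delta,b/\delta,\delta^2t)$ for $\delta>0$.

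The case $\delta=0$ is known~\cite{TV,KBN}. We have $\Phi_0=\phi(abt)$, where $\phi(0)=0$ and $\phi'(y)=1-\phi(y)+2\E\phi(yU_0U_1)$. Comparing power series gives
\[
1+\phi(y)={}_2F_2(1-\sqrt2,1+\sqrt2;1,1;-y).
\]
The leading algebraic term of ${}_2F_2$ at large negative argument~\cite{DLMF} then gives
\begin{equation}\label{eq:c0}
\phi(y)\sim c_0y^\alpha,\qquad\phi(y)\leqslant C\min(y,y^\alpha),\qquad c_0=\frac{\Gamma(2\sqrt2)}{\sqrt2\,\Gamma(\sqrt2)^3}.
\end{equation}

For $\delta>0$ we need some notation. Put
\[
K(p)=p^{\sqrt2}\exp\left[-\sqrt2\int_0^p\frac{1-\ee^{-y}}y\,\dd y\right],\qquad
\nu(a)=\frac{a}{R(\sqrt2)}\int_0^\infty\ee^{-pa}K(p)\,\dd p .
\]
The function $K$ is bounded and satisfies $pK'=\sqrt2\,\ee^{-p}K$. By Eq.~\eqref{eq:R}, $\nu$ is a probability density on $(0,\infty)$. Integration by parts gives $\nu(a)=\sqrt2\int_{a+1}^\infty\nu(y)\,\dd y/y$.

We can therefore define a Markov chain as follows. The variable $X_0$ has density $\nu$. Given $X_j=a$, the variable $X_{j+1}$ has density $\sqrt2\,\nu(y)/[y\nu(a)]$ on $y>a+1$. With an independent copy $X'_j$ of the chain, let
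\begin{equation}\label{eq:G}
G(t)=\Pr\left\{\sum_{j\geqslant0}\frac{E_j}{X_jX'_j}\leqslant t\right\}.
\end{equation}
Since $X_j,X'_j\geqslant j$, the terms with $j>N$ have total mean at most $1/N$. Hence $G$ is a continuous distribution function, with $G(0)=0$ and $0<G(t)<1$ for $0<t<\infty$. It has no parameters.

\begin{lemma}\label{lem:rect}
For $a,b>0$ and $Q=(1+a)(1+b)$,
\begin{equation}\label{eq:Phibound}
\Phi_1(a,b,\infty)\leqslant CQ^\alpha/\sqrt{1+\ln Q}.
\end{equation}
If $a,b\to\infty$ with $|\ln(a/b)|$ bounded, then, uniformly in $t\in[0,\infty]$,
\begin{equation}\label{eq:Philim}
\frac{\sqrt{\ln ab}}{(ab)^\alpha}\,\Phi_1(a,b,t)\to c_1G(t),\qquad
c_1=\frac{R(\sqrt2)^2}{\Gamma(\sqrt2)^2\sqrt{2\sqrt2\,\pi}}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{One side.} Let $\psi$ be a real measurable function with $|\psi|\leqslant1$ that vanishes on $(-\infty,0]$. For $|z|=\sqrt2$, the finite sum $T_z(a)=\sum_nz^n\E\psi(a_n)$ satisfies an equation of R\'enyi's type,
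\begin{equation}\label{eq:T}
T_z(a)=\psi(a)+\frac za\int_0^{(a-1)_+}T_z(y)\,\dd y .
\end{equation}
Induction over unit intervals gives $|T_z(a)|\leqslant1+a$. For $a\geqslant1$, Eq.~\eqref{eq:T} therefore reads $T_z=(z/a)\int_0^aT_z+r_z$ with $|r_z|\leqslant4$. Solving this linear equation for $\int_0^aT_z$ yields
\[
T_z(a)=za^{z-1}\left[\int_0^1\psi(y)\,\dd y+\int_1^ay^{-z}r_z(y)\,\dd y\right]+r_z(a).
\]
Consequently, uniformly in $z$,
\begin{equation}\label{eq:Tz}
|T_z(a)|\leqslant C(1+a)^{\max(\operatorname{Re}z-1,\,1/5)},\qquad
T_z(a)=c_\psi(z)a^{z-1}+O(1)\ \text{ if }\operatorname{Re}z\geqslant\tfrac65,
\end{equation}
where $c_\psi$ is continuous.

To find $c_\psi(\sqrt2)$, we use R\'enyi's Laplace transform method. At $z=\sqrt2$, Eq.~\eqref{eq:T} gives
\[
\frac{\dd}{\dd p}\bigl[K(p)\widehat T(p)\bigr]=-K(p)\int_0^\infty\ee^{-pa}a\psi(a)\,\dd a .
\]
The product $K\widehat T$ tends to $0$ as $p\to\infty$. By Eq.~\eqref{eq:Tz}, it tends to $\Gamma(\sqrt2)c_\psi(\sqrt2)$ as $p\to0$. Hence $c_\psi(\sqrt2)=[R(\sqrt2)/\Gamma(\sqrt2)]\int\psi\nu$.

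\emph{Two sides.} Let $\tilde\psi$ be a second such function, with sum $\tilde T_z$. Parseval's identity gives
\[
\sum_n2^n\,\E\psi(a_n)\,\E\tilde\psi(b_n)=\frac1{2\pi}\int_{-\pi}^\pi T_z(a)\overline{\tilde T_z(b)}\,\dd\omega,\qquad z=\sqrt2\,\ee^{\mathrm i\omega}.
\]
Taking both functions equal to $1$ on $(0,\infty)$ and using the bound in Eq.~\eqref{eq:Tz} proves Eq.~\eqref{eq:Phibound}.

In the limit considered, the arc $\operatorname{Re}z<6/5$ and the $O(1)$ terms contribute only $O[(ab)^{1/5}+a^\alpha+b^\alpha]$. The remaining integrand is
\[
c_\psi(z)\overline{c_{\tilde\psi}(z)}\,(ab)^{\sqrt2\cos\omega-1}(a/b)^{\mathrm i\sqrt2\sin\omega}.
\]
Laplace's method at $\omega=0$ gives
\begin{equation}\label{eq:pair}
\frac{\sqrt{\ln ab}}{(ab)^\alpha}\sum_n2^n\,\E\psi(a_n)\,\E\tilde\psi(b_n)\to c_1\int\psi\nu\int\tilde\psi\nu .
\end{equation}
By linearity, this holds for all bounded $\psi,\tilde\psi$. It proves Eq.~\eqref{eq:Philim} for $t=\infty$.

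\emph{Time dependence.} Give each pair of paths with $a_n,b_n>0$ the extra weight $2^n/\Phi_1(a,b,\infty)$. This defines a probability law. By Eq.~\eqref{eq:Phi}, $\Phi_1(a,b,t)/\Phi_1(a,b,\infty)$ is the distribution function of $\sum_{j\leqslant n}E_j/(a_{n-j}b_{n-j})$ under this law.

For a bounded function $\Xi$ of $N+1$ variables, take
\[
\psi(y)=2^{N/2}\,\E\bigl[\Xi(a_N,\dots,a_0)\mathbf 1_{\{a_N>0\}}\mid a_0=y\bigr].
\]
The vector $(X_0,\dots,X_N)$ has density $\nu(y_N)\prod_{j=1}^N(\sqrt2/y_j)$ on the set $0<y_{j-1}<y_j-1$. Hence $\int\psi\nu=\E\,\Xi(X_0,\dots,X_N)$. Choose $\tilde\psi$ in the same way. By the Markov property and Eq.~\eqref{eq:pair}, $(a_{n-j},b_{n-j})_{j\leqslant N}$ converges in law to $(X_j,X_j')_{j\leqslant N}$.

Since $a_{n-j},b_{n-j}\geqslant j$, the terms with $j>N$ have total mean at most $1/N$. So the distribution functions converge to $G$. The convergence is uniform because $G$ is continuous.
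\end{proof}

\subsection{Comparison of the two processes}

We treat two cases together:
\begin{align*}
&\text{sticks:}&&d=0,\quad10\leqslant t<\infty,&&\N=t^\alpha,&&f=h;\\
&\text{discorectangles:}&&d>0,\quad10\leqslant t\leqslant\infty,&&\N=d^{-2\alpha}/\sqrt{\ln d^{-2}},&&f=h\text{ or }f=\chi .
\end{align*}
For a regular gap with remaining time $t'\leqslant t$, put $\Psi(g,t';\gamma)=\Phi_{\delta'}(a,b,\lambda't'/2)$, where $\gamma=\cosh w'$. This is nonincreasing in $\gamma$. Let $f^+,\gamma^+$ be the maxima of $f$ and $\cosh w$ on $I(g)$, and let $f^-,\gamma^-$ be the minima. Define
\[
F^\pm(g,t')=f^\pm\,\Psi(g,t';\gamma^\mp)
\]
for regular gaps, and $F^\pm=0$ for all others. In $\E_nF^\pm$ and $PF^\pm$, each gap is evaluated at $t$ minus its birth time, roots being born at time $10$.

\begin{lemma}\label{lem:compare}
We have $F^\pm\leqslant C\N W$. For each $n$,
\begin{equation}\label{eq:sandwich}
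\E_nF^--C\varrho^n\N\leqslant\rho[f]\leqslant\E_nF^++C\varrho^n\N+o(\N).
\end{equation}
Here $C$ does not depend on $n$, and $o(\N)$ refers to $\N\to\infty$ at fixed $n$.
\end{lemma}

\begin{proof}
\emph{Size of the terms.} For a regular gap with $a,b>0$, Eq.~\eqref{eq:minab} gives $(a+\delta')(b+\delta')\leqslant Cxs$. For sticks, $F^\pm\leqslant C\N W$ follows from Eq.~\eqref{eq:c0} and $\alpha>2/5$. For discorectangles, apply Eq.~\eqref{eq:Phibound} with $1\leqslant Q\leqslant Cxs/\delta'^2\leqslant Cd^{-2}$. The function $Q^{\alpha-2/5}/\sqrt{1+\ln Q}$ is eventually increasing, so
\[
\Psi\leqslant C\N(d^2Q)^{2/5}\leqslant C\N(xs)^{2/5}(\cosh w_1)^{-4/5}.
\]
Since $f^\pm\leqslant C\cosh w_1$, we again get $F^\pm\leqslant C\N W$.

Let $B(g,t')=\E[f(w)\mathbf 1_{\{\tau\leqslant t'\}}]$ be the contribution of the particle that splits $g$. We claim that $B\leqslant C\N W$ for every gap. For sticks, $B\leqslant C\min(1,\Lambda t)\leqslant C(xst)^{2/5}$. For discorectangles, a gap that can be split has $s>d$ by Eq.~\eqref{eq:ell}, and the new particle covers a length at most $x$. Hence
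\[
f\leqslant C\chi\leqslant C(\cosh w)^{3/5}(x/d)^{2/5}(s/d)^{2/5},
\]
and Eq.~\eqref{eq:Y} gives $B\leqslant Cd^{-4/5}W\leqslant C\N W$.

\emph{One step.} We next show that
\begin{equation}\label{eq:step}
B+PF^+\leqslant F^++C\N\Err,\qquad B+PF^-\geqslant F^--C\N\Err .
\end{equation}
If $\zeta>\zeta_0$, every term is $O(\N W)=O(\N\Err)$. If $\zeta\leqslant\zeta_0$, use Lemma~\ref{lem:couple} with $\cosh w'=\gamma^\mp$. When $\min(a,b)\leqslant0$, the terms $B$, $PF^\pm$, and $F^\pm$ vanish. Otherwise the ideal splitting satisfies the exact identity
\[
F^\pm=f^\pm\,\E\left\{\mathbf 1_{\{\tau'\leqslant t'\}}\Bigl[1+\sum_{i=1,2}\Psi(g_i,t'-\tau';\gamma^\mp)\Bigr]\right\}.
\]
Outside $\mathcal B$, the daughters are regular and $I(g_i)\subset I(g)$. By monotonicity, the true integrand of $B+PF^+$ is then at most the ideal one, and that of $B+PF^-$ is at least the ideal one.

On $\mathcal B$, the daughter terms are at most $C\N W$ in both splittings. This follows from Lemma~\ref{lem:V} for the true one and from monotonicity of $\Phi$ for the ideal one. By Eq.~\eqref{eq:bad}, the new particle contributes on $\mathcal B$ at most $2f^+\Pr(\mathcal B)\Pr(\tau'\leqslant t')$. Here $f^+\Pr(\tau'\leqslant t')\leqslant f^+\Psi\leqslant C\N W$. The total error is thus at most $C\N W\Pr(\mathcal B)\leqslant C\N\Err$, which proves Eq.~\eqref{eq:step}.

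\emph{Summation.} Apply $\E_j$ to Eq.~\eqref{eq:step} and sum over $j\geqslant n$. The sums telescope, and by Lemma~\ref{lem:couple} the errors add up to $O(\varrho^n\N)$.

The lower bound also needs $\E_jF^-\to0$ as $j\to\infty$ at fixed $t$ and $d$. For sticks, $F^-\leqslant Ctxs\leqslant CtV$. For discorectangles, $F^-\neq0$ requires $x>2d$, and then $W\leqslant d^{-1/4}V$. In both cases Lemma~\ref{lem:V} applies. So $\sum_{j\geqslant n}\E_jB$ obeys Eq.~\eqref{eq:sandwich} without the last term.

Every particle omitted from this sum is the left end of a gap of generation at most $n$. By Lemma~\ref{lem:V}, these particles contribute $O(6^n)$ if $f=h$. If $f=\chi\leqslant(\cosh w)^{3/5}(3/d)^{2/5}$, they contribute $O(6^nd^{-2/5})$. Both are $o(\N)$.
\end{proof}

\section{Results and Discussion\label{sec:results}}

\subsection{Sticks}

\begin{theorem}\label{th:sticks}
For each $S_0\in(-1,1)$ there are a constant $0<A<\infty$ and a probability distribution of the angle, with averages denoted by $\langle\cdot\rangle$, such that for sticks
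\begin{equation}\label{eq:sticks}
\rho_0(t)\sim At^{\sqrt2-1},\qquad\rho[h]/\rho_0\to\langle h\rangle\qquad(t\to\infty).
\end{equation}
The support of this distribution is the whole allowed range of angles, and $\langle|\sin\theta|^{\alpha-1}\rangle<\infty$.
\end{theorem}

\begin{proof}
For sticks, $a$ and $b$ equal $x\pm(w_2-w_1)$. Let $M(g)=(a_+b_+)^\alpha$ for regular gaps and $M=0$ otherwise. The ideal splitting conserves the mean sum of $(ab)^\alpha$, because $2/(1+\alpha)^2=1$. This is the usual conserved (Malthusian) moment of a fragmentation~\cite{KBN,Bertoin}. We show that the true process conserves it up to a summable error.

\emph{The limiting measure.} Let $H$ be a differentiable function with $|H|,|H'|\leqslant(\cosh w)^{3/5}$, and put $M_H=MH(w_1)$. Then $|M_H|\leqslant CW$ and
\begin{equation}\label{eq:PM}
|PM_H-M_H|\leqslant C\Err .
\end{equation}
For $\zeta>\zeta_0$, this follows from $PW\leqslant CW$. For $\zeta\leqslant\zeta_0$, use Lemma~\ref{lem:couple}. The event $\mathcal B$ costs $O(\Err)$, and replacing $H(w)$ by $H(w_1)$ in the right daughter costs $O(xW)=O(\zeta W)$.

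Define measures $\mu_n$ by $\int H\,\dd\mu_n=\E_nM_H$. By Eq.~\eqref{eq:PM} and Lemma~\ref{lem:couple}, these integrals converge with error $O(\varrho^n)$. In particular, $\int(\cosh w)^{3/5}\dd\mu_n$ is bounded. So $\mu_n$ converges weakly to a finite measure $\mu$ on $J$, and the integrals converge for every continuous $H=O[(\cosh w)^{1/5}]$.

We need a slight extension. For such an $H$, let $H^\pm$ be functions of a regular gap with $|H^\pm(g)-H(w_1)|\leqslant\eta(x)(\cosh w_1)^{3/5}$, where $\eta$ is bounded and $\eta(x)\to0$ as $x\to0$. Then
\begin{equation}\label{eq:mu}
\lim_{n\to\infty}\E_n(MH^\pm)=\int H\,\dd\mu .
\end{equation}
Indeed, for any $\eta_0>0$ we have $\eta(x)\leqslant\eta_0+C(\eta_0)x$. The first term contributes $O(\eta_0)$. The second contributes at most a constant times $\E_n(\zeta W)$, which tends to zero.

\emph{Positivity.} Take an interior point of $J$ and a smooth $H\geqslant0$ that is supported in a small neighborhood of it and equals $1$ on a smaller one. Consider a root with $w_1$ in the smaller neighborhood, small $x$, and $|w_2-w_1|\leqslant x/2$. It is regular, and $Z$ vanishes on it and on all its descendants. For sticks, Eq.~\eqref{eq:zetaW} gives $\zeta W\leqslant2V$. Hence, with constants depending on $H$,
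\[
P^nM_H\geqslant M_H-C\sum_{j\geqslant0}P^jV\geqslant(3x^2/4)^\alpha-Cx^{21/20}.
\]
Since $2\alpha<21/20$, this is positive for small $x$, uniformly in $n$. Such roots have positive density: it suffices that two suitable attempts, and no others within distance $3$ of them, occur before time $10$. Therefore $\int H\,\dd\mu>0$, and $\mu$ has support $J$.

\emph{The limit of long times.} At fixed $n$, Eq.~\eqref{eq:c0} and dominated convergence give
\[
t^{-\alpha}\E_nF^\pm\to\E_n(MH^\pm),\qquad H^\pm=c_0h^\pm(4\tm\gamma^\mp)^{-\alpha}.
\]
In Eq.~\eqref{eq:sandwich}, let first $t\to\infty$ and then $n\to\infty$. By Eq.~\eqref{eq:mu}, $t^{-\alpha}\rho[h]\to c_0(4\tm)^{-\alpha}\int h|\sin\theta|^\alpha\dd\mu$. In units with $l=1$, this is Eq.~\eqref{eq:sticks} with
\begin{equation}\label{eq:A}
A=\frac{2c_0}{(8\tm)^\alpha}\int|\sin\theta|^\alpha\dd\mu,\qquad
\langle h\rangle=\frac{\int h|\sin\theta|^\alpha\dd\mu}{\int|\sin\theta|^\alpha\dd\mu}.
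\end{equation}
The last assertion of the theorem holds because $1-2\alpha<1/5$.
\end{proof}

Thus the exponent of Tarjus and Viot is exact for sticks on a line, and partial ordering does not change it. The value $0.400$ fitted in Ref.~\cite{Lebovka} can only be an effective exponent over a finite range of times. The order parameter tends to $\langle\cos2\theta\rangle\in(-1,1)$, so the selection of orientations by the deposit never produces complete alignment.

\subsection{Discorectangles}

The same $A$ and $\langle\cdot\rangle$ determine the packing of long discorectangles. Define
\begin{equation}\label{eq:kappa}
t_*=2\tm\varepsilon^2,\qquad
\kappa=\frac{\Gamma(\sqrt2)\,R(\sqrt2)^2}{\Gamma(2\sqrt2)\sqrt{2\sqrt2\,\pi}},
\end{equation}
where $R$ is the integral in Eq.~\eqref{eq:R}.

\begin{theorem}\label{th:disco}
Fix $S_0\in(-1,1)$ and let $\varepsilon\to\infty$. The jamming density satisfies
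\begin{equation}\label{eq:jam}
\pj\sim\kappa A\,(2\tm)^\alpha\,\bigl\langle|\sin\theta|^{\alpha-1}\bigr\rangle\,\frac{\varepsilon^{2\sqrt2-3}}{\sqrt{\ln\varepsilon}} .
\end{equation}
With $G$ from Eq.~\eqref{eq:G}, and uniformly in $\bar t\geqslant0$,
\begin{equation}\label{eq:kin}
\frac{\varphi(\bar t\,t_*)}{\pj}\to\frac{\bigl\langle|\sin\theta|^{\alpha-1}G(\bar t/|\sin\theta|)\bigr\rangle}{\bigl\langle|\sin\theta|^{\alpha-1}\bigr\rangle}.
\end{equation}
At time $\bar t\,t_*$ with fixed $0<\bar t\leqslant\infty$,
\begin{equation}\label{eq:num}
\frac{\sqrt{\ln\varepsilon}}{t_*^\alpha}\,\rho[h]\to\kappa A\,\bigl\langle h\,|\sin\theta|^\alpha G(\bar t/|\sin\theta|)\bigr\rangle .
\end{equation}
The order parameter at jamming satisfies
\begin{equation}\label{eq:Sf}
-1<\lim_{\varepsilon\to\infty}S_\text{f}(\varepsilon)=\frac{\langle|\sin\theta|^\alpha\cos2\theta\rangle}{\langle|\sin\theta|^\alpha\rangle}<\langle\cos2\theta\rangle=S_\text{f}(\text{sticks}).
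\end{equation}
\end{theorem}

\begin{proof}
Fix $\bar t\in(0,\infty]$. In working units, $d\to0$ and $td^2\to4\tm\bar t$. Drive the processes for all $d$ by the same attempts, and fix $n$.

Every gap between sticks has $\Lambda>0$, since $\ell(w_1)=s>0$ and $\ell$ is continuous. So the roots with left end in $[0,1)$ produce their first $n$ generations within an almost surely finite time. These gaps are determined by finitely many attempts. For small enough $d$, two of these attempts intersect if and only if the corresponding sticks do. Hence, for small enough $d$, the gaps counted by $\E_n$ and their birth times coincide with those for sticks. The set of regular gaps among them is eventually the same too, because $s=x^2$ has probability zero.

For each of these gaps, Lemma~\ref{lem:rect} and the scaling of $\Phi_\delta$ give, almost surely,
\[
F^\pm/\N\to MH^\pm,\qquad H^\pm=c_1f_0^\pm\,(\gamma^\mp)^{-2\alpha}\,G(\bar t\gamma^\mp).
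\]
Here $f_0=h$ if $f=h$, and $f_0=\cosh w$ if $f=\chi$.

The limit passes through $\E_n$. Indeed, the number of terms is at most $2^n$ times the number of attempts in $[0,1)$ before time $10$. Each term is at most $Cm^{3/5}$ by Lemma~\ref{lem:compare}, and $\E_nm^{2/3}$ is bounded uniformly in $d$. This gives uniform integrability.

The function $G(\ee^y)$ is uniformly continuous in $y$, and $1-2\alpha<1/5$, so Eq.~\eqref{eq:mu} applies to $H^\pm$. Letting $d\to0$ and then $n\to\infty$ in Eq.~\eqref{eq:sandwich}, we obtain
\[
\rho[f]/\N\to c_1\int f_0\,|\sin\theta|^{2\alpha}\,G(\bar t/|\sin\theta|)\,\dd\mu .
\]
Now return to $l=1$, using $d\sim2/\varepsilon$ and Eq.~\eqref{eq:A}. Since $\kappa=c_1/(\sqrt2\,c_0)$, the choice $f=h$ gives Eq.~\eqref{eq:num}.

The choice $f=\chi$, with $\varphi=\rho[\chi]/\varepsilon$, gives Eq.~\eqref{eq:jam} at $\bar t=\infty$ and Eq.~\eqref{eq:kin} at each finite $\bar t>0$. The convergence in Eq.~\eqref{eq:kin} is uniform, because both sides are distribution functions and the limit is continuous.

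The limit in Eq.~\eqref{eq:Sf} follows from Eq.~\eqref{eq:num} at $\bar t=\infty$, with $h=1$ and $h=1+\cos2\theta$. The variable $|\sin\theta|$ is not constant under $\langle\cdot\rangle$, which gives the left inequality. As functions of this variable, $\cos2\theta$ is strictly decreasing and $|\sin\theta|^\alpha$ is strictly increasing. Their covariance is therefore negative, which gives the right inequality.
\end{proof}

Equation~\eqref{eq:jam} shows that the decrease of $\pj$ observed in Ref.~\cite{Lebovka} continues to zero, and that no pure power law describes it. Partial ordering enters only through the amplitude. The logarithm matters when data are fitted. The logarithmic slope of the right side is $-[3-2\sqrt2+1/(2\ln\varepsilon)]$, which is about $-0.28$ at $\varepsilon=100$, while its limit is about $-0.17$.

Equation~\eqref{eq:kin} describes the slow stage of deposition. For long particles, a vanishing fraction of the final coverage is reached at $t\ll t_*$, and a vanishing fraction remains to be added at $t\gg t_*$. The stacks therefore fill on the time scale $\varepsilon^2$.

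Equation~\eqref{eq:Sf} shows that sticks do not reproduce the orientational order of jammed discorectangles, however long these are. The proof shows why. At a fixed time, the number of sticks in a stack is limited by the supply of attempts and is proportional to $\lambda^\alpha\propto|\sin\theta|^\alpha$. At jamming, the number of discorectangles is limited by their width and is proportional to $\delta^{-2\alpha}\propto|\sin\theta|^{2\alpha}$. Jamming thus favors vertical stacks by one more factor of $|\sin\theta|^\alpha$.

\section{Conclusion\label{sec:conclusion}}

The leading asymptotics of the Paris car parking problem have been established for sticks and long discorectangles, at every fixed $S_0\in(-1,1)$. The number density of sticks grows as $At^{\sqrt2-1}$. The jamming density of discorectangles decays as $\varepsilon^{2\sqrt2-3}/\sqrt{\ln\varepsilon}$ and is reached on the time scale $2\tm\varepsilon^2$, with the scaling function of Eq.~\eqref{eq:kin}. The limiting angular distributions of the two systems differ by the factor $|\sin\theta|^{\sqrt2-1}$, up to normalization.

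The constant $\kappa$ and the function $G$ are explicit. The amplitude $A$ and the angular distribution of sticks are given by a geometrically convergent limit, not in closed form. We have not estimated the corrections to the leading terms, and the results do not address the maximum of $\pj$ at moderate aspect ratios or adsorption on a plane.

\end{document}
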